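\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bE}{\bar E}
\newcommand{\bH}{\bar H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\hn}{\hat n}

\begin{document}
\title{Ghost-Free Spin-3 Topologically Massive Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct fully nonlinear, ghost-free actions for a massive spin-3 particle
interacting with three-dimensional gravity. The fields are an $SL(3,R)$
Chern-Simons connection and frame fields in the fundamental and antifundamental
representations. The minimal model propagates one spin-3 mode and has a
well-posed, causal initial value problem. An extended model also propagates two
massive gravitons. In both models the trace mode of earlier high spin
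topologically massive gravities is absent, and the interactions preserve the
number of degrees of freedom. For $\mu l>1$, all bulk modes around AdS$_3$ have
positive energy and both central charges are positive. For spins up to any $n$
we give an action that preserves the number of degrees of freedom but retains
the trace modes. We show that the equations of the minimal model have no direct
analogue above spin 3.
\end{abstract}

\section{Introduction}

In three dimensions, finitely many massless high spin fields can interact with
gravity through an $SL(n,R)\times SL(n,R)$ Chern-Simons action \cite{CFPT}. This
theory has no local degrees of freedom. For spin 2, topologically massive
gravity (TMG) supplies a propagating mode \cite{DJT}. One would like a similar
theory in which a particle of higher spin propagates and gravitates.

Following work on spin 3 \cite{CLW,BLSS}, Chen and Long proposed such an action
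for all spins up to $n$ \cite{CL}. It consists of two Chern-Simons terms of
different levels and a Lagrange multiplier for the torsion, and its linearization
gives a third order equation for each Fronsdal field. The proposal has two
defects. The first is that the traceless massive mode comes with a trace mode of
opposite energy, so one of them is a ghost \cite{DD,BLSS}. The second is that
the high spin translations are symmetries of the quadratic action only. The
integrability conditions then impose algebraic constraints at second order that
are absent at first order. Boulanger, Ponomarev, Sezgin and Sundell stressed both
defects, and identified an acceptable nonlinear high spin extension of TMG as an
open problem \cite{BPSS}.

The closest recent work is that of Ciceri, Deger, Duboeuf and Samtleben
\cite{CDDS}. They make the fields of minimal massive gravity \cite{MMG}
$sl(n)$-valued, and recover high spin TMG as a limit. Each field of spin $j>2$
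still carries a massive mode of spin $j-2$ besides that of spin $j$. The high
spin translations are still broken, although they can be realized with a
St\"uckelberg field. Free massive high spin actions without ghosts are well known
\cite{AK,TV,KP}, and their interactions have been studied at cubic order
\cite{BSZ,Zin}. For the parity-even massive spin-3 field, it was argued in
\cite{BSZ} that the coupling to gravity does not close without further fields or
interactions.

In this paper we remove both defects for spin 3. We call a theory
\emph{ghost-free} if its linearized modes around AdS$_3$ have positive energy and
its interactions do not change the number of local degrees of freedom. The main
idea is to put the frame fields in the representations ${\bf 3}$ and
$\bar{\bf 3}$ of $SL(3,R)$, instead of the adjoint. With the AdS radius set to
$l=1$, we show the following for every $\mu>1$.
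\begin{enumerate}
\item The minimal action (\ref{S0}) describes a metric and a symmetric traceless
tensor $C_{\mu\nu\rho}$ with the exact equations
\begin{equation}\label{main}
\epsilon_\mu{}^{\rho\sigma}\nabla_\rho C_{\sigma\nu\lambda}
+2\mu\,C_{\mu\nu\lambda}=0,\qquad
R_{\mu\nu}+2g_{\mu\nu}=C_{\mu\rho\sigma}C_\nu{}^{\rho\sigma}.
\end{equation}
It has one local degree of freedom, however large $C$ is. Its initial value
problem is locally well posed, and signals stay within the light cones of $g$.
\item The extended action (\ref{S1}) describes the same spin-3 particle and two
massive gravitons. It has three local degrees of freedom on an open set of
configurations containing all those of the minimal model.
\item In both models the bulk modes around AdS$_3$ have positive energy and form
unitary representations, and both central charges are positive.
\end{enumerate}
To our knowledge these are the first ghost-free actions, with finitely many
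fields and exact to all orders, in which a particle of spin greater than two
propagates and sources the metric. For general $n$ we remove the second defect
only.

Sec.~2 introduces the actions. Sec.~3 treats their symmetry and integrability and
derives (\ref{main}). Sec.~4 counts the degrees of freedom, Sec.~5 computes the
energies of the fluctuations, and Sec.~6 considers spins above three. Sec.~7 is a
discussion. The appendices contain our conventions and the initial value problem.

\section{Action}

Let $\Gamma^a{}_b$ be an $sl(3,R)$ connection with covariant derivative $D$ and
curvature $F=d\Gamma+\Gamma\Gamma$. Wedge products are implicit. Let $E^a$ and
$\bE_a$ be independent real one-forms in the ${\bf 3}$ and $\bar{\bf 3}$. Dots
and crosses denote the invariant contractions defined in Appendix A. The
\emph{minimal model} is
\begin{equation}\label{S0}
S_0=\frac1{8\pi G\mu}\int\Big[\CS[\Gamma]-\frac{\nu^2}2\,\bE\cdot DE
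+\frac{\mu\nu^2}6\big(E\cdot E\times E+\bE\cdot\bE\times\bE\big)\Big],
\end{equation}
where $G>0$ and
\begin{equation}
\CS[\Gamma]=\frac14\tr\Big(\Gamma d\Gamma+\frac23\Gamma^3\Big),\qquad
\nu^2=\mu^2-1 .
\end{equation}
The \emph{extended model} has a second pair of one-forms $H^a$, $\bH_a$:
\begin{equation}\label{S1}
S_1=S_0+\frac{\nu^2}{8\pi G\mu}\int\Big[-\frac12\,\bH\cdot DH
+\frac m4\big(E\cdot H\times H+\bE\cdot\bH\times\bH\big)\Big].
\end{equation}
The coupling $m>0$ is fixed by
\begin{equation}\label{m}
3m^2=7\mu^2-1+2\sqrt{(4\mu^2-1)(7\mu^2-4)} .
\end{equation}
For $\mu>1$ this gives $m>2\mu$.

We make four remarks on these actions.
\begin{enumerate}
\item The metric is $g_{\mu\nu}=\bE_{a(\mu}E^a_{\nu)}$. As in any first order
formulation of gravity, a nondegeneracy assumption is part of the definition. We
take $E$ and $\bE$ invertible, $E$ positively oriented, and $g$ Lorentzian.

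\item The equations of motion of $S_1$ are
\begin{align}
F^a{}_b&=\nu^2\Big[E^a\bE_b+H^a\bH_b
+\tfrac13\delta^a_b\,(\bE\cdot E+\bH\cdot H)\Big],\label{eF}\\
DE&=\mu\,\bE\times\bE+\tfrac m2\,\bH\times\bH,\qquad
DH=m\,\bE\times\bH,\label{eE}\\
D\bE&=\mu\,E\times E+\tfrac m2\,H\times H,\qquad
D\bH=m\,E\times H.\label{eEb}
\end{align}
Those of $S_0$ follow by setting $H=\bH=0$.

\item If $\Gamma$ is a Lorentz connection $\omega$, with $E=\bE=e$ and
$H=\bH=0$, we obtain a Mielke-Baekler action \cite{MB}. By (\ref{shift}) it equals
\begin{equation}
\frac1{16\pi G}\int\Big[\Big(1+\frac1\mu\Big)\CS[A_+]
-\Big(1-\frac1\mu\Big)\CS[A_-]\Big],\qquad A_\pm=\omega-\mu e\pm e .
\end{equation}
Hence AdS$_3$ and the BTZ black holes are solutions. The levels are those of
Einstein gravity multiplied by $1\pm1/\mu$, so the Brown-Henneaux central charges
\cite{BH} are
\begin{equation}\label{c}
c_\pm=\frac3{2G}\Big(1\pm\frac1\mu\Big)>0 .
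\end{equation}

\item At $\mu=1/2$ the bracket in (\ref{S0}) is the Chern-Simons form of the
split Lie algebra $G_2=sl(3,R)\oplus{\bf3}\oplus\bar{\bf3}$. For other $\mu$, a
rescaling of $E$ and $\bE$ turns it into
\begin{equation}
\frac{4\mu^2-1}{3\mu^2}\,\CS[\Gamma]-\frac{\mu^2-1}{3\mu^2}\,\CS_{G_2}.
\end{equation}
We shall not need this form. The search for a deformed Chern-Simons theory was
suggested by the relation between massive, partially massless and shift
symmetric fields \cite{BHJR}.
\end{enumerate}

\section{Symmetry and integrability}

Both actions are invariant off shell under diffeomorphisms and local $SL(3,R)$
transformations. They are also invariant under the exchange of barred and
unbarred fields together with $\Gamma\to-\Gamma^T$, indices being moved with
$\eta_{ab}$. We show in Sec.~4 that no further gauge symmetry appears in the
vacuum.

The integrability conditions follow by applying $D$ to the equations of motion.
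Gauge invariance ensures that (\ref{eF}) gives nothing new. To write the others,
define the invariant two-forms
\begin{equation}
K=\bE\cdot E,\qquad L=\bH\cdot H,\qquad P=\bE\cdot H,\qquad Q=\bH\cdot E .
\end{equation}
From (\ref{eF}),
\begin{align*}
FE&=\nu^2\big[EK+HQ+\tfrac13E(K+L)\big],\\
FH&=\nu^2\big[EP+HL+\tfrac13H(K+L)\big].
\end{align*}
From (\ref{eE}), (\ref{eEb}) and the identities (\ref{triple}),
\begin{align*}
D^2E&=-4\mu^2EK-2\mu m\,HP-m^2(EL+HQ),\\
D^2H&=-2\mu m\,EQ-m^2(HL+EP+HK).
\end{align*}
Since $D^2=F$, we obtain
\begin{equation}\label{int}
E(\alpha K+\beta L)+HY_2=0,\qquad H(\beta K+\gamma L)+EY_1=0,
\end{equation}
where
\begin{gather}
\alpha=\tfrac43(4\mu^2-1),\qquad \beta=m^2+\tfrac13\nu^2,\qquad
\gamma=\beta+\nu^2,\\
Y_1=(\nu^2+m^2)P+2\mu m\,Q,\qquad Y_2=(\nu^2+m^2)Q+2\mu m\,P .
\end{gather}
The exchange symmetry gives two more conditions.

Consider first the minimal model. There (\ref{int}) reads $\alpha E^aK=0$. Since
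$E$ is invertible, $K=0$, and therefore
\begin{equation}\label{dK}
0=dK=\mu\,(E\cdot E\times E-\bE\cdot\bE\times\bE).
\end{equation}
Write $\bE_a=\chi_{ab}E^b$. The condition $K=0$ says that $\chi$ is symmetric,
and (\ref{dK}) says that $\det\chi=-1$. As $g$ is Lorentzian, a local $SL(3,R)$
transformation sets $\chi=\eta$. We then have $E=\bE=e$, and the remaining gauge
group is the Lorentz group.

In this gauge write $\Gamma=\omega+b$, with $\omega_{ab}$ antisymmetric and
$b_{ab}$ symmetric and traceless. The sum and difference of the equations for $E$
and $\bE$ are
\begin{equation}\label{tors}
D_\omega e=\mu\,e\times e,\qquad b_{ab}\,e^b=0 .
\end{equation}
The first gives $\omega=\mathring\omega+\mu e$, where $\mathring\omega$ is the
Levi-Civita connection. The second gives $b_{ab}=C_{abc}e^c$ with $C$ totally
symmetric. Since $b$ is traceless, so is $C$. This is the step that removes the
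trace mode.

The symmetric and antisymmetric parts of (\ref{eF}) are now
\begin{equation}\label{GC}
\nabla b+\mu[e,b]=0,\qquad
\mathring R^a{}_b=-e^ae_b-b^a{}_c\,b^c{}_b .
\end{equation}
On dualizing the first equation, each of the two indices of $b$ contributes
$\mu\,\epsilon^{gdf}\epsilon^a{}_{dc}C^{cb}{}_f=\mu\,C^{gab}$. This gives the
first equation of (\ref{main}). The second equation of (\ref{GC}) is equivalent
in three dimensions to its Ricci contraction, which is the second equation of
(\ref{main}). The steps can be reversed, so the minimal model is equivalent to
(\ref{main}).

Equations of this shape occur in submanifold geometry. Without the mass term they
are the Gauss-Codazzi equations of affine spheres, which Fox has generalized to a
hierarchy of coupled Einstein equations \cite{Fox}. The Riemannian counterpart of
the $G_2$ point describes Lagrangian submanifolds of the nearly K\"ahler $S^6$,
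where the step from $K=0$ to (\ref{dK}) corresponds to Ejiri's theorem that they
are minimal \cite{Ejiri}.

We turn to the extended model. The value (\ref{m}) is chosen to solve
$\alpha\gamma=\beta^2$. The forms $K$ and $L$ then enter only through
$Y_0=K+(\beta/\alpha)L$, and the four integrability conditions become
\begin{equation}\label{int2}
\begin{aligned}
\alpha EY_0+HY_2&=0,&\qquad \beta HY_0+EY_1&=0,\\
\alpha\bE Y_0+\bH Y_1&=0,&\qquad \beta\bH Y_0+\bE Y_2&=0 .
\end{aligned}
\end{equation}
Regard these as a linear system for $(Y_0,Y_1,Y_2)$. Its matrix is injective at
$H=\bH=0$, and hence on an open neighbourhood of that locus. There (\ref{int2})
is equivalent to $Y_0=Y_1=Y_2=0$. Moreover,
\begin{equation}\label{det}
(\nu^2+m^2)^2-4\mu^2m^2=\big[(m+\mu)^2-1\big]\big[(m-\mu)^2-1\big]\neq0 .
\end{equation}
The exact integrability conditions are therefore $Y_0=P=Q=0$.

\section{Degrees of freedom}

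We use the Hamiltonian method for Chern-Simons-like theories \cite{BHMRT}.
Collect the fields into a one-form $a$ with values in a vector space $\cV$ of
dimension $d$. The Lagrangian is
\[
\tfrac12g_{IJ}a^Ida^J+\tfrac16f_{IJK}a^Ia^Ja^K,
\]
with $g_{IJ}$ invertible. In terms of the bracket
$[\xi,\zeta]^I=f^I{}_{JK}\xi^J\zeta^K$, the equations of motion are
$da+\frac12[a,a]=0$. The failure of the Jacobi identity is measured by the
four-form $\Omega_{IJKL}=f_{M[IJ}f^M{}_{KL]}$ on $\cV$, and the integrability
conditions are $\Omega(\,\cdot\,,a_0,a_1,a_2)=0$.

We can thus read off $\Omega$ from Sec.~3. Regarding $K,L,P,Q$ as two-forms on
$\cV$, we have, up to nonzero factors,
\begin{equation}
\Omega_{S_0}=K^2,\qquad
\Omega_{S_1}=\alpha Y_0^2+2(\nu^2+m^2)PQ+2\mu m(P^2+Q^2).
\end{equation}
In both cases $\Omega=t_{AB}Y^AY^B$, with $A=1,\dots,r$ and $t$ invertible by
(\ref{det}). The minimal model has $d=14$, $r=1$ and $Y^1=K$. The extended model
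has $d=20$, $r=3$ and $Y^A=(Y_0,P,Q)$. The count proceeds as follows.

\medskip\noindent
Step 1: The spatial components $a_1,a_2$ are $2d$ canonical variables. The
components $a_0$ are multipliers for the $d$ primary constraints
$\phi=\partial_1a_2-\partial_2a_1+[a_1,a_2]$. The smeared constraint $\phi[\xi]$
generates $\delta_\xi a_i=\partial_i\xi+[a_i,\xi]$. On the constraint surface,
\[
\{\phi[\xi],\phi[\zeta]\}\propto\int\Omega(\xi,\zeta,a_1,a_2).
\]

\noindent
Step 2: Preservation of $\phi$ in time is the integrability condition, which is
equivalent to $Y^A=0$. This gives $r$ secondary constraints and $2r$ conditions
on the multipliers:
\begin{equation}
\psi^A\equiv Y^A(a_1,a_2)=0,\qquad u^A_i(a_0)=0,\qquad
u_i^A(\xi)\equiv Y^A(\xi,a_i).
\end{equation}
When $\psi^A=0$, the bracket of the primary constraints reduces to a multiple of
the two-form $\Pi=t_{AB}\,u_1^A\wedge u_2^B$ on $\cV$.

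\medskip\noindent
Step 3: Suppose that $u_i^A(\xi)=0$ at every point. Differentiating this relation
moves the derivatives in $\delta_\xi\psi^A$ from $\xi$ to $a_i$. Using $\phi=0$,
we find the algebraic expression
\begin{equation}
\delta_\xi\psi^A=v^A(\xi)\equiv Y^A(\xi,[a_1,a_2])+Y^A(a_1,[a_2,\xi])
+Y^A(a_2,[\xi,a_1]).
\end{equation}
This is the three-form $dY^A$, computed with the equations of motion and
evaluated on $(\xi,a_1,a_2)$. Preservation of $\psi^A$ requires $v^A(a_0)=0$.

\medskip\noindent
Step 4: We check that the $3r$ covectors $u^A_i,v^A$ are linearly independent.
They do not involve $\Gamma$. Take $E=\bE=e$ and $H=\bH=0$ on a spacelike slice
with unit normal $\hn\propto e_1\times e_2$. Up to terms of higher order in $H$
and $\bH$, the form $dY_0$ is given by (\ref{dK}), and
\begin{align*}
dP&=\mu\,H\cdot E\times E-m\,\bH\cdot\bE\times\bE,\\
dQ&=m\,H\cdot E\times E-\mu\,\bH\cdot\bE\times\bE .
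\end{align*}
Up to nonzero factors, the covectors are therefore
\[
\begin{array}{c|cc}
 & u_i(\xi) & v(\xi)\\ \hline
K\ \text{or}\ Y_0 & e_i\cdot(\xi_E-\xi_{\bE}) & \hn\cdot(\xi_E-\xi_{\bE})\\
P & e_i\cdot\xi_H & \hn\cdot(\mu\,\xi_H-m\,\xi_{\bH})\\
Q & e_i\cdot\xi_{\bH} & \hn\cdot(m\,\xi_H-\mu\,\xi_{\bH})
\end{array}
\]
They are independent because $e_1,e_2,\hn$ form a basis and $m^2\ne\mu^2$. By
Sec.~3, this covers every configuration of the minimal model up to a gauge
transformation. Independence is an open condition, so it also holds near these
configurations in the extended model.

\medskip\noindent
Step 5: The conditions of Steps 2 and 3 thus fix $3r$ multipliers, and there are
no further constraints. Split $\cV=\cV_0\oplus\cV_1\oplus\cV_2$, where
$\cV_0\oplus\cV_1$ is the common kernel of the $u$'s and $\cV_0$ is that of the
$u$'s and $v$'s. The $d-3r$ primary constraints along $\cV_0$ are first class.
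The remaining constraints $(\phi|_{\cV_2},\phi|_{\cV_1},\psi)$ have the bracket
matrix
\[
\begin{pmatrix}\Pi&0&*\\0&0&v\\ {*}&-v^T&*\end{pmatrix}.
\]
The blocks $\Pi$ and $v$ are algebraic and invertible. The whole matrix is then
invertible by substitution, whatever the starred entries are. These $4r$
constraints are second class, and the physical phase space has dimension
\begin{equation}
2d-2(d-3r)-4r=2r
\end{equation}
per point.

\medskip
The minimal model therefore has one local degree of freedom, and the extended
model has three. Each has $d-3r=11$ first class constraints, which account for
$SL(3,R)$ and the diffeomorphisms. The AdS$_3$ vacuum belongs to the set on which
this count holds.

\section{Fluctuations around the AdS$_3$ vacuum}

The vacuum is $E=\bE=e$, $\Gamma=\mathring\omega+\mu e$, $H=\bH=0$, with
\begin{equation}
e^0=\cosh\rho\,d\tau,\qquad e^1=d\rho,\qquad e^2=\sinh\rho\,d\varphi .
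\end{equation}
The action is even in $(H,\bH)$, so these fields decouple at quadratic order. The
other fields obey the linearization of (\ref{main}). The metric then has only
boundary gravitons, with central charges (\ref{c}). The equation for $C$ is the
one obeyed by the traceless massive spin-3 mode of \cite{CL,BLSS}.

Put $H=x+y$ and $\bH=x-y$. The linearized equations are
$D_\omega x=m\,e\times x$ and $D_\omega y=-m\,e\times y$. The conditions $P=Q=0$
make $x_{\mu\nu}$ and $y_{\mu\nu}$ symmetric, and $dP=dQ=0$ makes them traceless.

Each of $b,x,y$ is thus a one-form $\Psi$ equivalent to a symmetric traceless
tensor of rank $s$, obeying
\begin{equation}\label{curl}
\epsilon_\mu{}^{\rho\sigma}\nabla_\rho\Psi_{\sigma\cdots}
+(s-1)M\,\Psi_{\mu\cdots}=0 .
\end{equation}
Its kinetic term in the action is $\frac\kappa2\Psi\cdot d\Psi$, with all frame
indices contracted. The parameters are
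\begin{equation}\label{table}
\begin{array}{c|ccc}
\Psi & s & M & 8\pi G\mu\,\kappa\\ \hline
b & 3 & \mu & 1/2\\
y & 2 & \mu+m & \nu^2\\
x & 2 & \mu-m & -\nu^2
\end{array}
\end{equation}
Since $\mu>1$ and $m>2\mu$, every row has $|M|>1$ and $\kappa M>0$. We now show
that these are the conditions for unitarity and positive energy.

A quadratic Lagrangian vanishes on shell. The canonical energy is therefore
determined by the kinetic term, and equals
$-\frac\kappa2\int\Psi\cdot\partial_\tau\Psi$ on a slice of constant $\tau$. The
field $E-\bE$ vanishes in our gauge and does not contribute. For
$\Psi=\Phi+\Phi^*$ with $\Phi\propto e^{-i\varpi\tau}$, the energy is
$\varpi\langle\Phi,\Phi\rangle$, where
\begin{equation}
\langle\Phi,\Phi\rangle=-i\kappa\int\Phi\cdot\Phi^*
\end{equation}
is the symplectic norm. This norm is invariant under the isometries.

As in \cite{LSS,BLSS}, we keep the normalizable positive frequency modes. They
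consist of one $SL(2,R)\times SL(2,R)$ primary and its descendants. The primaries
found in these references for $s=2,3$ can be written as
\begin{gather}
\Phi_{\mu_1\cdots\mu_s}=\frac{e^{-i\Delta\tau-is\sigma\varphi}}
{(\cosh\rho)^{\Delta+s}}\,\theta_{\mu_1}\cdots\theta_{\mu_s},\\
\theta=d\rho-i\sinh\rho\cosh\rho\,(d\tau+\sigma d\varphi),\qquad\sigma=\pm1 .
\end{gather}
They are eigentensors of the curl in (\ref{curl}). To fix the sign of the
eigenvalue in our conventions, expand near $\rho=0$. With
$\zeta=\rho e^{-i\sigma\varphi}$ we have
$\Phi\simeq e^{-i\Delta\tau}(d\zeta-i\zeta d\tau)^s$, and $\epsilon^{012}=-1$
gives the eigenvalue $-\sigma(\Delta-1)$. Hence
\begin{equation}
\sigma={\rm sign}\,M,\qquad \Delta=1+(s-1)|M|,\qquad
(h,\bar h)=\Big(\frac{\Delta+\sigma s}2,\frac{\Delta-\sigma s}2\Big).
\end{equation}
We have $\theta^\mu\theta^*_\mu=2$, and on the slice
$\theta\wedge\theta^*=2i\sigma\sinh\rho\cosh\rho\,d\rho\wedge d\varphi$. It
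follows that
\begin{equation}
\langle\Phi,\Phi\rangle=2^{s+1}\pi\kappa\sigma\int_0^\infty
\frac{\sinh\rho\,d\rho}{(\cosh\rho)^{2\Delta+2s-1}}
=\frac{2^s\pi\,\kappa\sigma}{\Delta+s-1},
\end{equation}
which is positive when $\kappa M>0$. The condition $|M|>1$ gives $h,\bar h>0$, so
all descendants have positive norm as well.

All bulk modes therefore have positive energy. The spin-3 particle has weights
$(\mu+2,\mu-1)$, and the two massive gravitons have opposite helicities. The
number of modes, one or three, agrees with Sec.~4.

The sign of the energy can also be seen in an exact solution of (\ref{main}):
\begin{equation}
ds^2=-dt^2+\sin^2t\,(dx_1^2+dx_2^2),\qquad
C=\frac{{\rm Re}\big[e^{-2i\mu t}(e^1-ie^2)^3\big]}{\sqrt2\,\sin t},
\end{equation}
where now $e^i=\sin t\,dx_i$. In the Einstein equation this condensate of spin-3
particles acts as pressureless dust of positive density $1/(8\pi G\sin^2t)$.

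\section{Spins greater than three}

The second defect of \cite{CL} can be removed for every $n$. Let
$\Gamma=\omega+b$ take values in $sl(n,R)$, with $\omega$ in the principal
$sl(2,R)$ and $b$ in its orthogonal complement $B$. Normalize the invariant form
$(\ ,\ )$ and $\CS[\Gamma]$ to agree with the earlier ones on $sl(2,R)$. With one
ordinary dreibein $e$ and no high spin frame fields, take
\begin{equation}\label{Sn}
S^{(n)}=\frac1{8\pi G\mu}\int\Big[\CS[\Gamma]-\frac{\nu^2}2e\cdot D_\omega e
+\frac{\mu\nu^2}3e\cdot e\times e\Big].
\end{equation}
The equations are $F=\frac12\nu^2e\times e$ and $D_\omega e=\mu\,e\times e$.
Around AdS$_3$ they give $\nabla b+\mu[e,b]=0$. Eliminating the field strengths
from the linearized equations of \cite{CL} gives the same equation for the
Lagrange multiplier used there. The two theories thus have the same massive modes
in the sectors of spin $3,\dots,n$.

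Here $\Omega\propto([b,b],e\times e)$. The integrability condition along $B$ is
$[b,e\times e]=0$. It implies the one along $e$, because
$\Omega(a_\mu,a_0,a_1,a_2)=0$ identically and $e$ is invertible. Writing
$e_0=N\hn+N^ie_i$ and $b_0=\hat b+N^ib_i$, it becomes
\begin{equation}
[\hat b,e_1\times e_2]+NX=0,\qquad
X=[b_1,e_2\times\hn]+[b_2,\hn\times e_1].
\end{equation}
The centralizer $B_0$ of $\hn$ in $B$ is abelian and has dimension $n-2$. This
equation fixes $\hat b$ modulo $B_0$, and gives the $n-2$ secondary constraints
$(T,X)=0$ for $T\in B_0$.

A term $T'\in B_0$ in $\hat b$ contributes $D_iT'$ to $\partial_0\Gamma_i$ and
nothing to $\partial_0e_i$. Derivatives of its components drop out of
$\partial_0(T,X)$, since $B_0$ is abelian. At $b=0$ we have, modulo $B_0$,
\[
D_iT'=[\mu e_i+k_i{}^j\,\hn\times e_j,\;T'],
\]
where $k_{ij}$ is the extrinsic curvature.

For vectors $p,p'$ orthogonal to $\hn$, the form $([p,T],[p',T'])$ is symmetric
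and rotation invariant, so it equals $q(T,T')\,p\cdot p'$. Its trace shows that
$q$ is, on each spin, $(T,T')$ times a nonzero multiple of the Casimir. Thus $q$
is nondegenerate. The terms in $k_{ij}$ cancel by symmetry, and the contribution
of $T'$ to $\partial_0(T,X)$ is $2\mu\,\hn\cdot(e_1\times e_2)\,q(T,T')$.

Preservation of the secondary constraints therefore fixes $T'$ algebraically at
$b=0$, and hence for all small $b$. Only the six multipliers $e_0,\omega_0$ stay
free. With $\dim B=n^2-4$, the phase space has dimension
\begin{equation}
2(6+\dim B)-2\cdot6-\dim B-(n-2)=2\sum_{s=3}^n(s-1),
\end{equation}
both in the vacuum and near it. The interactions preserve the number of degrees
of freedom.

The trace modes survive in (\ref{Sn}), however. For $n=3$ this action is
(\ref{S0}) with $\bE=E$ imposed before variation, which loses the second equation
of (\ref{tors}). One might instead try to use (\ref{main}) directly for a tensor
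of rank $s$. We show in Appendix B that for $s\ge4$ this system implies a
nontrivial cubic algebraic constraint on $C$. Spin 3 is thus the highest spin for
which equations of that form are free of such a constraint.

\section{Discussion}

We have given a nonlinear spin-3 topologically massive gravity with the following
advantages over the adjoint-valued actions of \cite{CL,CDDS}.
\begin{itemize}
\item The massive spin-3 particle has no spin-1 partner. Its energy is positive
in the same range $\mu>1$ in which both central charges are positive.
\item The quadratic action has no more gauge symmetry than the full action, and
the two have the same number of degrees of freedom.
\item The minimal model reduces to the hyperbolic system (\ref{main}).
\end{itemize}

Our models have no massless spin-3 gauge field, so we do not obtain a $W_3$
asymptotic symmetry. Positivity of the energy has been shown for linearized
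fluctuations, and we have not proved a nonlinear positive energy theorem. For the
extended model the count holds near $H=\bH=0$, and we have not studied the
characteristics.

A ghost-free theory with a particle of spin $s\ge4$ remains to be found. The
obstruction of Appendix B shows that it would need more fields or different
couplings.

\section*{Appendix A}

We take $\eta={\rm diag}(-1,1,1)$, $\epsilon_{012}=1$ and $\epsilon^{012}=-1$.
For one-forms $U^a,V^a,\bar W_a$ we write $\bar W\cdot U=\bar W_aU^a$ and
$(U\times V)_a=\epsilon_{abc}U^bV^c$. The cross product of forms with lower
indices uses $\epsilon^{abc}$. Then $U\times V=V\times U$, and
\begin{equation}\label{triple}
\begin{aligned}
D(U\times V)&=DU\times V+DV\times U,\\
(U\times V)\times\bar W&=-U(\bar W\cdot V)-V(\bar W\cdot U).
\end{aligned}
\end{equation}
A Lorentz vector $\omega^a$ is identified with the matrix
$\omega^a{}_b=\epsilon^a{}_{cb}\omega^c$. Commutators then become cross products,
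and $\frac12e\times e$ corresponds to the matrix $e^ae_b$. We have
$\CS[\omega]=\frac12\omega\cdot d\omega+\frac16\omega\cdot\omega\times\omega$ and,
up to an exact form,
\begin{equation}\label{shift}
\CS[\omega+\lambda e]=\CS[\omega]+\lambda\,e\cdot R(\omega)
+\frac{\lambda^2}2e\cdot D_\omega e+\frac{\lambda^3}6e\cdot e\times e .
\end{equation}
With $e^0e^1e^2$ positively oriented, $\frac1{8\pi G}\int e\cdot R$ is the
Einstein-Hilbert action with its usual sign.

\section*{Appendix B}

We first derive the algebraic consistency condition for (\ref{curl}) on a curved
background, following Buchdahl \cite{Buch}. Let $V_j$ be the spin-$j$
representation of the Lorentz algebra. A symmetric traceless tensor $C$ of rank
$s$ is a symmetric spinor of rank $2s$, or equivalently a binary form $C(z,w)$ of
degree $2s$.

Choose real gamma matrices with
$\gamma^a\gamma^b=\eta^{ab}+\epsilon^{abc}\gamma_c$, and let the Dirac operator
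$\cD$ act on the first spinor index. The antisymmetric part of (\ref{curl}) sets
the divergence of $C$ to zero. With $M'=(s-1)M$, equation (\ref{curl}) is
therefore equivalent to the vanishing of
\[
\cE=(\cD+M')C\ \in\ V_{1/2}\otimes V_{s-1/2}=V_s\oplus V_{s-1}.
\]
For any $C$ and any metric,
\begin{equation}\label{square}
(\cD-M')\cE=(\Box-M'^2)C+\tfrac12\gamma^a\gamma^b[\nabla_a,\nabla_b]C .
\end{equation}
The first term on the right lies in $V_s$. The $V_{s-1}$ part of the second term
involves only the traceless Ricci tensor $S$, and is a nonzero multiple of
\begin{equation}\label{buch}
(2s-2)\,S^{\alpha\beta\delta}{}_{(\alpha_1}
C_{\alpha_2\cdots\alpha_{2s-2})\alpha\beta\delta}\ \propto\ (S,C)_3 .
\end{equation}
Here
\[
(f,g)_k=\sum_{i=0}^k(-1)^i\binom ki\,
\partial_z^{k-i}\partial_w^if\;\partial_z^i\partial_w^{k-i}g
\]
is the $k$th transvectant. Every solution must satisfy $(S,C)_3=0$.

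The only traceless rank-2 tensor quadratic in $C$ is $(C,C)_{2s-2}$. If $S$ is a
nonzero multiple of it, the condition becomes
\begin{equation}\label{cubic}
\big((C,C)_{2s-2},C\big)_3=0 .
\end{equation}
For $s=3$ this holds identically, because
\[
{\rm Sym}^3V_3=V_9\oplus V_7\oplus V_6\oplus V_5\oplus V_4\oplus2V_3\oplus V_1
\]
does not contain $V_2$. For $s\ge4$ it does not hold identically. Indeed,
$C=z^{2s-1}w+w^{2s}$ makes $(C,C)_{2s-2}$ a nonzero multiple of $zw^3$, and
\begin{equation}
(zw^3,C)_3=-12(2s-1)(2s-2)(s-3)\,z^{2s-3}w .
\end{equation}

We now solve the initial value problem for (\ref{main}), so that $s=3$ and
$M'=2\mu$. The data on a spacelike surface are its metric, its extrinsic
curvature and the seven components of $C$, all smooth. They must satisfy the
three Einstein constraints and the five constraints given by the pullback of
$\nabla b+\mu[e,b]=0$. The latter are five of the twelve components of $\cE=0$.
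The other seven determine the normal derivative of $C$, since $\hn_a\gamma^a$ is
invertible.

Let $Z^\mu=-\Box x^\mu$, and choose the initial lapse, shift and their time
derivatives so that $Z=0$ on the surface. Consider the reduced system consisting
of
\begin{equation}\label{red}
R_{\mu\nu}-\nabla_{(\mu}Z_{\nu)}+2g_{\mu\nu}
=C_{\mu\rho\sigma}C_\nu{}^{\rho\sigma}
\end{equation}
and the vanishing of the $V_3$ part of the right side of (\ref{square}). We refer
$C$ to an orthonormal frame built algebraically from $g$. After adjoining the
first derivatives of (\ref{red}), the system takes the form
\[
g^{\rho\sigma}\partial_\rho\partial_\sigma U=\mathcal F(U,\partial U),\qquad
U=(g,\partial g,C).
\]
Such a quasilinear wave system has a unique local solution. The solution depends
continuously on the data, with domain of dependence set by the light cones of $g$
\cite{CB}.

It remains to show that $\cE$ and $Z$ vanish. By (\ref{red}), $S$ is a multiple
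of $(C,C)_4$ plus the symmetric traceless part of $\nabla Z$. Since (\ref{cubic})
holds identically, (\ref{square}) gives
\begin{equation}\label{sub1}
(\cD-2\mu)\cE\propto(\nabla Z,C)_3 .
\end{equation}
Next, the divergence of
$C_{\mu\rho\sigma}C_\nu{}^{\rho\sigma}-\frac12g_{\mu\nu}C^2$ is
\[
(\nabla^\mu C_{\mu\rho\sigma})\,C_\nu{}^{\rho\sigma}
+C^{\mu\rho\sigma}(\nabla_\mu C_{\nu\rho\sigma}-\nabla_\nu C_{\mu\rho\sigma}).
\]
Express the divergence and curl of $C$ through $\cE$. The mass term drops out,
because
$\epsilon_{\mu\nu\lambda}C^{\mu\rho\sigma}C^\lambda{}_{\rho\sigma}=0$. The
contracted Bianchi identity applied to (\ref{red}) then gives
\begin{equation}\label{sub2}
\Box Z_\nu+R_\nu{}^\mu Z_\mu=(\text{a term bilinear in $C$ and $\cE$})_\nu .
\end{equation}
Equations (\ref{sub1}) and (\ref{sub2}) form a linear homogeneous symmetric
hyperbolic system for $(\cE,Z,\partial Z)$. Initially $\cE=Z=0$, and the Einstein
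constraints give $\partial Z=0$. Hence $\cE$ and $Z$ vanish throughout the domain
of dependence, and $(g,C)$ solves (\ref{main}). Conversely, any solution of
(\ref{main}) solves the reduced system in harmonic coordinates. The local
solution is therefore unique up to diffeomorphisms.

\end{document}
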